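\documentclass[aps,amsmath,amssymb,prl,floatfix,reprint]{revtex4-2}
\usepackage{bm}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\ar}{\alpha_{\gamma}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Unitarity and a four-parameter description of weak radiative hyperon decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The five measured weak radiative hyperon decays have resisted a common description. We combine their imaginary parts, computed from unitarity without free parameters, with a spin-flavor model of the $su\to ud\gamma$ transition for the real parts. Four constants then reproduce all ten observables with $\chi^2/{\rm d.o.f.}=5.7/6$, where the latest global analysis uses eight constants for the same data. With the older $\Xi^0\to\Sigma^0\gamma$ rate, one small additional constant is needed. The two $\Xi^0$ modes alone predict the rates and asymmetries of $\Sigma^+\to p\gamma$ and $\Lambda\to n\gamma$. For $\Xi^-\to\Sigma^-\gamma$ we obtain $\ar\simeq+0.14$, and we show, independently of the model, that the recently predicted $\ar=-0.72$ conflicts with unitarity.
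\end{abstract}

\maketitle

{\it 1.~Introduction.} A hyperon can lose one unit of strangeness by emitting a single photon. Such weak radiative hyperon decays (WRHDs) proceed through the one-quark transition $s\to d\gamma$ or the two-quark transition $su\to ud\gamma$. Five channels have been observed: $\Lambda\to n\gamma$, $\Sigma^+\to p\gamma$, $\Xi^0\to\Lambda\gamma$, $\Xi^0\to\Sigma^0\gamma$ and $\Xi^-\to\Sigma^-\gamma$. In the notation of the review by Shi {\it et al.}~\cite{Review}, each has a parity-conserving amplitude $a$ and a parity-violating amplitude $b$,
\begin{equation}
{\cal L}=\frac{eG_F}{2}\bar B_f(a+b\gamma_5)\sigma^{\mu\nu}B_iF_{\mu\nu}.\label{eq:lag}
\end{equation}
With the helicity amplitudes $h_\pm=a\pm b$ and the photon energy $k$, the width is $\Gamma=e^2G_F^2k^3N/\pi$, where $N$ and the asymmetry parameter are
\begin{equation}
N=\frac{|h_+|^2+|h_-|^2}{2},\qquad
\ar=\frac{|h_+|^2-|h_-|^2}{|h_+|^2+|h_-|^2}.\label{eq:obs}
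\end{equation}

Hara's theorem~\cite{Hara} sets $b=0$ for the two charged modes in the U-spin limit, yet $\ar(\Sigma^+\to p\gamma)$ is close to $-0.7$. The BESIII measurements of branching fractions (BFs) and asymmetries~\cite{BESL,BESS,BESXL,BESXS} added a second difficulty, $\ar(\Lambda\to n\gamma)=-0.16(11)$. Models that account for the $\Sigma^+$ asymmetry~\cite{Zen,Dubovik,Niu} give values between $-0.67$ and $-0.94$ for this quantity (see the compilation in Ref.~\cite{ShiGeng}). Chiral perturbation theory ($\chi$PT)~\cite{Jenkins,Neufeld,EOMS} has the opposite problem. Its extended-on-mass-shell (EOMS) version~\cite{EOMS}, with one counterterm and a free $\re a$ in each channel, describes four modes but confines $\ar(\Sigma^+\to p\gamma)$ to $[-0.32,-0.27]$. Reference~\cite{Review} concluded that no framework covers all the data.

Recently, Chen {\it et al.}~\cite{Chen} fitted the ten observables with eight broken-SU(3) parameters and reached $\chi^2/{\rm d.o.f.}=0.98$. Their amplitudes are real, and their main prediction is $\ar(\Xi^-\to\Sigma^-\gamma)=-0.716(33)$.

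In this work we reach the same $\chi^2/{\rm d.o.f.}$ on the same data with half as many parameters, using amplitudes that respect unitarity. Each of our two ingredients has a long history. Absorptive parts and the resulting bounds on rates were studied in Refs.~\cite{ZK,Farrar,KS,Singer}, and they are contained in the $\chi$PT loops. The spin-flavor analysis of the two-quark transition goes back to Refs.~\cite{Gavela,KV}. The closest earlier work is that of \.Zenczykowski~\cite{Zen}, who applied the coefficients used below to a real $b$ and took $a$ from non-leptonic decays. To our knowledge, it has not been noticed that these coefficients, applied to the {\it real parts} of both amplitudes, describe all the data within errors.

{\it 2.~Theory Development.} We assume $CP$ invariance and choose phases so that $a$ and $b$ would be real without on-shell rescattering. Equation~(\ref{eq:obs}) then gives
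\begin{equation}
N(1\pm\ar)=(\re h_\pm)^2+(\im h_\pm)^2.\label{eq:split}
\end{equation}
The two terms do not interfere, so their relative sign is not needed. We calculate the second term and model the first.

{\it 2.1~Application of unitarity to WRHD.} To first order in $G_F$ and $e$,
\begin{eqnarray}
2\,\im{\cal M}(B_i\to B_f\gamma)&=&\sum_j\int d\Phi_2\,{\cal M}^*(B_f\gamma\to B_j\pi)\nonumber\\
&&\times\,{\cal M}(B_i\to B_j\pi).\label{eq:unit}
\end{eqnarray}
The weak amplitude, $G_Fm_{\pi^+}^2\bar u_j(A_S-A_P\gamma_5)u_i$, is taken from experiment, so the S/P wave problem of non-leptonic decays does not enter. For photoproduction we use the lowest-order covariant chiral amplitude, with axial coupling $g_A$ and minimal photon couplings. Integrating by parts and using the covariant Dirac equation turns its pion vertex into a pseudoscalar one. The coupling is $g=g_A(m_j+m_f)/(\sqrt2F_\pi)$ for a charged pion and $g=g_Am_p/F_\pi$ for $pp\pi^0$.

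Let $\mu$ be the mass of the intermediate pion. In the $B_i$ rest frame, let $q$ be its momentum, $\omega$ its energy and $E_j$ the energy of $B_j$. Let $Q$ and $Q_j$ be the charges of $B_i$ and $B_j$, and put $\delta=m_i^2-m_f^2$. Up to a common sign in each decay, the result is
\begin{eqnarray}
\im b&=&\frac{m_{\pi^+}^2}{16\pi\delta\,(m_i-m_f)}\sum_j gA_SK_+,\nonumber\\
\im a&=&\frac{m_{\pi^+}^2}{16\pi\delta\,(m_i+m_f)}\sum_j gA_PK_-,\label{eq:im}
\end{eqnarray}
where, for $\eta=\pm1$,
\begin{eqnarray}
K_\eta&=&Q_j\left[C_\eta L_j-2\eta qm_f+\mu^2L_\pi\right]\nonumber\\
&&-\,Q\Big[\frac{2q}{m_i}(C_\eta-\eta m_fE_j-\mu^2)+\mu^2L_\pi\Big],\label{eq:K}\\
C_\eta&=&m_j(\eta m_i-m_f+m_j),\nonumber\\
L_j&=&\ln\frac{E_j+q}{E_j-q},\qquad L_\pi=\ln\frac{\omega+q}{\omega-q}.\nonumber
\end{eqnarray}

To derive this, note that Eq.~(\ref{eq:unit}) is now the cut of the one-loop dipole form factor of a Yukawa theory~\cite{Lavoura}. Only the two triangle graphs contribute to the dipole structure. Give the pion lines the total Feynman weight $z$. Divide the weight of the two lines that meet the photon in the ratio $t:(1-t)$, with $t$ on the side of $B_i$. Both graphs then have the denominator
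\begin{equation}
\Delta=z\mu^2+(1-z)m_j^2-z(1-z)(m_f^2+t\delta).
\end{equation}
For scalar vertices, the Dirac equation reduces the coefficient of $2p_i\cdot\epsilon^*$ in the numerator to
\begin{equation}
\mp(1-z)\{m_j+z[tm_i+(1-t)m_f]\}.\nonumber
\end{equation}
The upper sign is for emission from the baryon, with charge $Q_j$ and Jacobian $1-z$. The lower sign is for emission from the pion, with charge $Q-Q_j$ and Jacobian $z$. A $\gamma_5$ at a vertex reverses the sign of the adjacent external mass. The Gordon identity therefore gives
\begin{eqnarray}
b&=&\frac{m_{\pi^+}^2gA_S}{16\pi^2}J_+,\qquad
a=-\frac{m_{\pi^+}^2gA_P}{16\pi^2}J_-,\label{eq:loop}\\
J_\eta&=&\int_0^1\!dz\!\int_0^1\!dt\,(1-z)(Q_j-Qz)\nonumber\\
&&\times\frac{m_j+z[\eta tm_i-(1-t)m_f]}{\Delta-i0}.\nonumber
\end{eqnarray}
The relative sign is fixed by the case $A_SJ_+=A_PJ_-$, in which only $(1-\gamma_5)B_i$ appears and Eq.~(\ref{eq:lag}) requires $a=-b$.

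The denominator is linear in $t$. It vanishes at some $t\in[0,1]$ precisely when $z$ lies between $z_\pm=(E_j\pm q)/m_i$. Taking the imaginary part of the pole and integrating over $t$ leaves
\begin{eqnarray}
\im J_\eta&=&\frac{\pi}{\delta\,(\eta m_i-m_f)}\int_{z_-}^{z_+}\!dz\,\Big(\frac{Q_j}{z}-Q\Big)\nonumber\\
&&\times\Big[C_\eta-\eta zm_im_f+\frac{\mu^2z}{1-z}\Big].
\end{eqnarray}
The remaining integral equals $K_\eta$, which establishes Eq.~(\ref{eq:im}).

\begin{table*}[t]
\caption{\label{tab:cuts}Inputs and results for the cuts in Eq.~(\ref{eq:im}). The two $\Sigma^+$ rows are to be added.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Cut & $q$ (MeV) & $A_S$ & $A_P$ & $g$ & $K_+$ ($10^4$ MeV$^2$) & $K_-$ ($10^4$ MeV$^2$) & $\im a$ (MeV) & $\im b$ (MeV)\\
\hline
$\Lambda\to p\pi^-\to n\gamma$ & 100.58 & 1.385 & 11.75 & 18.36 & 6.082 & $-0.918$ & $-1.03$ & 9.40\\
$\Sigma^+\to n\pi^+\to p\gamma$ & 185.02 & 0.06 & 18.53 & 18.36 & $-10.507$ & 3.120 & 3.62 & $-0.33$\\
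$\Sigma^+\to p\pi^0\to p\gamma$ & 189.00 & $-1.43$ & 11.74 & 12.98 & 2.846 & $-1.688$ & $-0.88$ & $-1.53$\\
$\Xi^-\to\Lambda\pi^-\to\Sigma^-\gamma$ & 139.51 & 1.991 & $-6.49$ & 10.64 & 3.803 & $-1.611$ & 0.55 & 8.03\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The numbers are collected in Table~\ref{tab:cuts}. We use $F_\pi=92.2$~MeV, $g_A=1.275$ for nucleons, and $g_A=0.60$ from $\Sigma^-\to\Lambda e^-\bar\nu$. The $\Lambda$ and $\Xi^-$ weak amplitudes follow from the measured widths~\cite{PDG} and the asymmetries $0.752$ and $-0.39$. The $\Sigma^+$ amplitudes are those of Ref.~\cite{HTV}, with the relative sign of the two modes fixed by the $\Delta I=1/2$ rule. The only open pionic state for the $\Xi^0$ is $\Lambda\pi^0$, and it does not contribute at this order because $Q=Q_j=0$.

Two checks are available. For $\Sigma^+\to p\gamma$ we find $(\im a,\im b)=(2.74,-1.86)$~MeV, close to the relativistic result $(2.84,-1.83)$~MeV of Ref.~\cite{HTV}. At the $\gamma n\to\pi^-p$ threshold our photoproduction amplitude gives
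\begin{equation}
|E_{0+}|=\frac{eg_A}{4\sqrt2\,\pi F_\pi\sqrt{1+\mu/m_p}}=30.7\times10^{-3}/m_{\pi^+},\nonumber
\end{equation}
against the measured $31.5(8)\times10^{-3}/m_{\pi^+}$~\cite{Kovash}. The two large values of $\im b$ are governed by this Kroll--Ruderman amplitude, and we estimate their accuracy at 10--20\%. The small $\im a$ of $\Lambda$ and $\Xi^-$ is sensitive to the omitted anomalous moments and decuplet exchange, so we allow it 50\%. The $\Sigma^+$ cut is the least certain, but it supplies only 6\% of that rate.

Dropping the real parts in Eq.~(\ref{eq:split}) gives one bound for each helicity:
\begin{equation}
\frac{(\im h_+)^2}{N}-1\;\le\;\ar\;\le\;1-\frac{(\im h_-)^2}{N}.\label{eq:bound}
\end{equation}
It holds whatever resonances or counterterms contribute to the real parts.

{\it 2.2~Application of the two-quark transition to WRHD.} The model for the real parts consists of three assumptions.

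(i) The baryons have S-wave SU(6) spin-flavor wave functions.

(ii) The real parts arise from $su\to ud\gamma$ with an inert third quark, possibly supplemented by $s\to d\gamma$.

(iii) The strengths of these transitions, normalized as in Eq.~(\ref{eq:lag}), are the same in all channels.

\noindent No flavor symmetry is imposed on the transition itself, and no potential or resonance spectrum is specified. These assumptions lead to the real parts in Table~\ref{tab:amp}, as we now show.

A Fierz transformation writes the $(V-A)^2$ interaction as a Lorentz-scalar $us$ annihilation operator times a Lorentz-scalar $ud$ creation operator (compare Ref.~\cite{KPW}). The pair therefore has $J=0$ at the weak vertex. If the photon is emitted after the vertex, the initial pair has spin 0. If it is emitted before, the final pair has spin 0. A real photon cannot connect two $J=0$ states, so only $0\to1$ and $1\to0$ survive.

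With color removed, quarks can be represented by bosonic operators. Define the pair annihilation operators
\begin{equation}
S_{qq'}=\frac{q_\up q'_\dn-q_\dn q'_\up}{\sqrt2},\qquad
V_{qq'}=\frac{q_\up q'_\dn+q_\dn q'_\up}{\sqrt2}.
\end{equation}
Both dipole operators are vectors, so it is enough to take their $z$ components between spin-up states. Then $\re h_\pm=\langle B_f|O_\pm|B_i\rangle$ with
\begin{equation}
O_\pm=2x_\pm V_{ud}^\dagger S_{us}-2y_\pm S_{ud}^\dagger V_{us}+c\,G,\label{eq:O}
\end{equation}
where $G=d_\up^\dagger s_\up-d_\dn^\dagger s_\dn$ and all constants are real. We take $c$ to be the same for both helicities, since Hara's argument forbids a parity-violating one-quark dipole in the U-spin limit. The minimal model has $c=0$.

The normalized states are
\begin{eqnarray}
|qqq'\rangle&=&\sqrt{2/3}\;q_\up^\dagger S_{qq'}^\dagger|0\rangle,\qquad
|\Lambda\rangle=s_\up^\dagger S_{ud}^\dagger|0\rangle,\nonumber\\
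|\Sigma^0\rangle&=&\big(\sqrt{2/3}\;u_\up^\dagger d_\up^\dagger s_\dn^\dagger-\sqrt{1/3}\;s_\up^\dagger V_{ud}^\dagger\big)|0\rangle .
\end{eqnarray}
Acting on them, $(S,V)$ leave a spin-up spectator with the coefficients
\begin{equation}
\begin{array}{ll}
\Sigma^+\,(us),\ p\,(ud): & (3,\,1)/\sqrt6,\\
\Xi^0\,(us),\ n\,(ud): & (-3,\,1)/\sqrt6,\\
\Lambda\,(us): & (1,\,-1)/2,\\
\Lambda\,(ud): & (1,\,0),\\
\Sigma^0\,(ud): & (0,\,-1)/\sqrt3.
\end{array}
\end{equation}
Products of these numbers give the $x$ and $y$ terms of Table~\ref{tab:amp}. The $\Xi^-$ has no such terms because it contains no $u$ quark. The $c$ terms are the usual one-quark matrix elements~\cite{GW} of $G$ in the same states. Up to baryon phases and normalization, all coefficients agree with Table~5 of Ref.~\cite{Zen}.

\begin{table}[t]
\caption{\label{tab:amp}The complete amplitudes. Helicity labels on $x$ and $y$ are suppressed, and $(\im h_\pm)^2$ is in MeV$^2$. The BF is $\kappa N$, with $\kappa$ in $10^{-6}\,$MeV$^{-2}$ from the masses and lifetimes of Ref.~\cite{PDG}.}
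\begin{ruledtabular}
\begin{tabular}{lcccc}
Mode & $\re h_\pm$ & $(\im h_+)^2$ & $(\im h_-)^2$ & $\kappa$\\
\hline
$\Lambda n$ & $(x-3y-3c)/\sqrt6$ & 70.1 & 108.8 & 6.740\\
$\Sigma^+p$ & $x-y-c/3$ & 0.8 & 21.2 & 5.480\\
$\Xi^0\Lambda$ & $-(2y+c)/\sqrt6$ & 0 & 0 & 10.915\\
$\Xi^0\Sigma^0$ & $(2x-5c/3)/\sqrt2$ & 0 & 0 & 2.769\\
$\Xi^-\Sigma^-$ & $-5c/3$ & 73.6 & 56.0 & 1.642\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\it 3.~Comparison with Experiment.} We consider the two data sets in Table~\ref{tab:fit}. Set~I is exactly the one fitted in Ref.~\cite{Chen} and contains the new BESIII result for $\Xi^0\to\Sigma^0\gamma$~\cite{BESXS}. Set~II is the earlier one of Ref.~\cite{Review}. Every model value below follows by substitution into Table~\ref{tab:amp} and Eq.~(\ref{eq:obs}). Each $\chi^2$ uses uncorrelated experimental errors only, with the imaginary parts held fixed. It is evaluated at the stated rounded parameters and is thus an upper bound on the minimum.

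\begin{table*}[t]
\caption{\label{tab:fit}Data and model values, with BFs ${\cal B}$ in units of $10^{-3}$. The parameters are given in Eqs.~(\ref{eq:fitI}) and (\ref{eq:fitII}). EOMS $\chi$PT takes the BFs as input, and its ranges are quoted from Ref.~\cite{Review}.}
\begin{ruledtabular}
\begin{tabular}{llcccccc}
Decay mode & & Set I & This work & Ref.~\cite{Chen} & Set II & This work & EOMS $\chi$PT\\
\hline
$\Lambda\to n\gamma$ & ${\cal B}$ & 0.832(66) & 0.792 & 0.831 & 0.832(66) & 0.908 & $\cdots$\\
 & $\ar$ & $-0.16(11)$ & $-0.346$ & $-0.17$ & $-0.16(11)$ & $-0.373$ & $[-0.43,0.15]$\\
$\Sigma^+\to p\gamma$ & ${\cal B}$ & 0.996(28) & 0.994 & 0.996 & 0.996(28) & 0.986 & $\cdots$\\
 & $\ar$ & $-0.69(5)$ & $-0.710$ & $-0.685$ & $-0.652(59)$ & $-0.649$ & $[-0.32,-0.27]$\\
$\Xi^0\to\Lambda\gamma$ & ${\cal B}$ & 1.24(7) & 1.232 & 1.241 & 1.347(85) & 1.298 & $\cdots$\\
 & $\ar$ & $-0.72(5)$ & $-0.727$ & $-0.746$ & $-0.741(65)$ & $-0.717$ & $[-0.83,-0.59]$\\
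$\Xi^0\to\Sigma^0\gamma$ & ${\cal B}$ & 3.69(24) & 3.76 & 3.68 & 3.33(10) & 3.37 & $\cdots$\\
 & $\ar$ & $-0.807(96)$ & $-0.712$ & $-0.716$ & $-0.69(6)$ & $-0.714$ & $[-0.74,-0.63]$\\
$\Xi^-\to\Sigma^-\gamma$ & ${\cal B}$ & 0.127(23) & 0.106 & 0.127 & 0.127(23) & 0.121 & $\cdots$\\
 & $\ar$ & $1.0\pm1.3$ & $+0.136$ & $-0.716$ & $1.0\pm1.3$ & $+0.120$ & $[-0.18,0.38]$\\
\hline
Free parameters & & & 4 & 8 & & 5 & 6\\
$\chi^2/{\rm d.o.f.}$ & & & $5.7/6$ & $2.0/2$ & & $6.6/5$ & $\cdots$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We begin with a test that involves no fit. For $c=0$, the decay $\Xi^0\to\Sigma^0\gamma$ measures $|x_\pm|$ and $\Xi^0\to\Lambda\gamma$ measures $|y_\pm|$. Set~I gives $(x_+,x_-)=(11.3,34.7)$~MeV and $(y_+,y_-)=(6.9,17.1)$~MeV. The only remaining freedom is the relative sign of $x$ and $y$, which we take to be positive for both helicities. Then
\begin{equation}
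\begin{array}{lll}
\Sigma^+\to p\gamma: & {\cal B}=0.96(13)\times10^{-3}, & \ar=-0.88(15),\\
\Lambda\to n\gamma: & {\cal B}=0.81(4)\times10^{-3}, & \ar=-0.29(8),
\end{array}
\end{equation}
with errors propagated linearly from the $\Xi^0$ data alone. All four numbers agree with experiment within about $1.2\sigma$. So does ${\cal B}(\Xi^-\to\Sigma^-\gamma)=0.106\times10^{-3}$, which contains no parameter.

Using all of Set~I, the choice
\begin{eqnarray}
(x_+,x_-)&=&(14.0,\,34.1)~{\rm MeV},\nonumber\\
(y_+,y_-)&=&(6.8,\,17.1)~{\rm MeV},\qquad c=0,\label{eq:fitI}
\end{eqnarray}
gives $\chi^2=5.7$ for six degrees of freedom. The largest deviation is $1.7\sigma$, in $\ar(\Lambda\to n\gamma)$. The Akaike criterion $\chi^2+2n_{\rm par}$ is 13.7, compared with 18.0 for Ref.~\cite{Chen}.

The imaginary parts are essential. Without them, Eq.~(\ref{eq:fitI}) would give ${\cal B}=0.19\times10^{-3}$ and $\ar=-0.76$ for $\Lambda\to n\gamma$, and the $\Xi^-$ decay would not occur. The real parts of all four two-quark modes have asymmetries near $-0.7$. In $\Lambda\to n\gamma$ this is diluted by the almost purely electric $p\pi^-$ cut, which supplies 72\% of the measured rate. A model with real amplitudes has no such dilution.

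On Set~II four parameters are not sufficient. The best point we found, $(x_+,x_-,y_+,y_-)=(14.0,33.0,6.3,16.6)$~MeV, has $\chi^2=17.6$. The main cause is the older $\Xi^0\to\Sigma^0\gamma$ rate, which is lower and more precise than the BESIII one and would dominate an average of the two. A small one-quark term removes the tension:
\begin{eqnarray}
(x_+,x_-)&=&(14.7,\,33.8)~{\rm MeV},\nonumber\\
(y_+,y_-)&=&(6.2,\,16.6)~{\rm MeV},\quad c=1.8~{\rm MeV}\label{eq:fitII}
\end{eqnarray}
gives $\chi^2=6.6$ for five degrees of freedom. EOMS $\chi$PT has one more parameter and misses $\ar(\Sigma^+\to p\gamma)$ in this set by more than five experimental standard deviations.

The parameters also measure the breaking of Hara's theorem. Let $x_b=(x_+-x_-)/2$ and $y_b=(y_+-y_-)/2$. In the U-spin limit the parity-violating operator is odd under Hermitian conjugation combined with $d\leftrightarrow s$. In Eq.~(\ref{eq:O}) this means $x_b=y_b$, so that $\re b(\Sigma^+\to p\gamma)=x_b-y_b$ vanishes. Equation~(\ref{eq:fitI}) gives $x_b/y_b=1.95$. Reversing the sign of $(x_+,y_+)$, which leaves the observables unchanged, gives $2.01$. Both values match the negative-parity pole mechanism of Refs.~\cite{Gavela,Zen}, in which the two time orderings have energy denominators in the ratio
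\begin{equation}
\frac{\Delta\omega+\Delta m_s}{\Delta\omega-\Delta m_s}=2
\end{equation}
for the excitation energy $\Delta\omega=570$~MeV and the splitting $\Delta m_s=190$~MeV used in Ref.~\cite{Zen}. The $\Sigma^+$ asymmetry thus needs only SU(3) breaking of the size already present in the spectrum.

The parity-conserving amplitude shows the same ratio. Indeed, setting $x_\pm=2y_\pm$ and $c=0$ with $(y_+,y_-)=(7.0,17.05)$~MeV describes Set~I with $\chi^2=5.8$ and only two constants. We noticed this after the fit and have no derivation of it for $a$, so we continue to count four.

Finally, we apply Eq.~(\ref{eq:bound}), which does not use assumptions (i)--(iii). At the central BFs it gives
\begin{eqnarray}
-0.43\le&\ar(\Lambda\to n\gamma)&\le0.12,\nonumber\\
-0.05\le&\ar(\Xi^-\to\Sigma^-\gamma)&\le0.28.
\end{eqnarray}
The second range widens to $[-0.19,0.39]$ if the BF is raised by $1\sigma$, and to $[-0.30,0.47]$ at $2\sigma$. The EOMS ranges for these two modes are therefore essentially consequences of unitarity alone.

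The $\Xi^-$ solution of Ref.~\cite{Chen}, ${\cal B}=0.127(23)\times10^{-3}$ and $\ar=-0.716(33)$, has
\begin{equation}
N(1+\ar)=(22.0\pm4.7)~{\rm MeV}^2,
\end{equation}
whereas Eq.~(\ref{eq:split}) requires at least $73.6$~MeV$^2$. If our $\im h_+$ is lowered by 20\%, the bound is still $47$~MeV$^2$, five standard deviations away. Agreement would need a reduction of about 45\%. The values $\ar\simeq+0.8$ of Refs.~\cite{Zen,Dubovik} fail for the other helicity, since they give $N(1-\ar)\simeq19$~MeV$^2$ against a bound of $56$~MeV$^2$.

{\it 4.~Summary and Prospect.} We have computed the imaginary parts of the WRHD amplitudes in closed form and described the real parts by the two spin transitions allowed in $su\to ud\gamma$. The large $\Sigma^+$ asymmetry, the small $\Lambda$ asymmetry, both $\Xi^0$ modes and the small $\Xi^-$ rate then follow from four constants, or five with the older data.

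The bounds rest only on unitarity, $CP$ invariance, measured non-leptonic amplitudes and low-energy photoproduction. The fit also rests on assumptions (i)--(iii), which we have tested against data but not derived from QCD. In particular, the real parts of meson loops are taken to be absorbed in $x_\pm$, $y_\pm$ and $c$, although they need not follow the pattern of Table~\ref{tab:amp}. The agreement is better than is usual for SU(6) relations and may be partly accidental.

The description can be tested at a super tau-charm facility. It requires $\ar(\Lambda\to n\gamma)\simeq-0.35$, with an estimated uncertainty of 0.1 from the imaginary parts. It also requires $\ar(\Xi^-\to\Sigma^-\gamma)=0.12$--$0.14$, with an estimated uncertainty of 0.07. A measurement of the latter to $\pm0.15$ would already separate this value from $-0.72$ by about five standard deviations.

\end{document}
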